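\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}

\def\lar{\longrightarrow}
\def\gr{\mathrm{gr}}
\def\ch{\mathrm{ch}}
\def\dbar{\bar\partial}
\def\eps{\epsilon}
\def\D{{\cal D}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}

\newcommand{\qed}{\hbox{\rule[-2pt]{3pt}{6pt}}}
\newenvironment{pf}[1][Proof]
{\par\vskip2mm\noindent{\it #1.}\ }{\hfill\qed\par\vskip3mm}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\title{A Short Proof of the Free Resolution Theorem\\ for Abelian Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The abelian functions with poles on a non-singular theta divisor form a
module over the ring of translation invariant differential operators.
Cho and Nakayashiki found its minimal free resolution. We give a short
proof of their theorem. It rests on one complex of $C^\infty$ forms, which is
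acyclic because the theta function and its first derivatives have no
common zero. No character identity is needed, and the number of generators in
each degree is obtained as a consequence.
\end{abstract}

\section{Introduction}
Let $J$ be a complex abelian variety of dimension $g$ with a principal
polarization $\Theta=(\theta(z)=0)$, and let $A$ be the ring of meromorphic
functions on $J$ which are holomorphic off $\Theta$. The polynomial ring
$\D=\CC[\partial_1,\ldots,\partial_g]$, $\partial_i=\partial/\partial z_i$,
acts on $A$, and one may ask for a free resolution of this module.

For an elliptic curve the answer is $0\to\D\to\D^2\to A\to0$. The two
generators are $1$ and $\wp$, and the one relation is $\partial 1=0$.
For hyperelliptic Jacobians a resolution was conjectured by Nakayashiki and
Smirnov \cite{NS}, and the case of genus three was settled in \cite{N}.
For non-singular $\Theta$ and any $g\geq2$, Cho and Nakayashiki
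\cite[Theorem 1]{CN} obtained a resolution
\[
0\to\D\to\D\otimes W^1\to\cdots\to\D\otimes W^{g-1}\to\D\otimes H^g
\to\gr\,A\to0,
\]
and deduced one of the same shape for $A$. Here $\gr$ refers to the order of
poles, $W^k$ is the $k$-th exterior power of a $2g$-dimensional symplectic
space modulo the symplectic form, and $H^k$ is the cohomology of the
de Rham complex of $\gr\,A$. The purpose of this note is to prove this theorem
in a simpler way.

The proof in \cite{CN}, the only earlier one known to us, is by counting.
The dimension of every graded piece of $H^g$ is computed from chains of
sheaf sequences, whose maps are identified by group cohomology.
An identity of characters is then verified and combined with an exactness
theorem of \cite{NS}. We use none of these steps. Instead we write down an
acyclic complex $C=\oplus_{n\in\ZZ}C_ns^n$. Its positive part computes $H^k$,
its part $n=0$ computes $W^k$, and its negative part has no cohomology in
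degrees below $g$. This gives at once $W^k\simeq H^k$ for $k<g$ and
$W^g\subset H^g$, and the resolution follows formally. The only results quoted
in the proof are the classical ones on the cohomology of line bundles on $J$.

The ingredients have a history. The complex $C$ is the Dolbeault resolution of
the Koszul complex of the first jet of $\theta$. Such Koszul complexes were
used by Green \cite{Gre} to extend Griffiths' description of the cohomology of
a hypersurface \cite{Gri}, and the combination of a Koszul differential with
$\dbar$ and a smooth contraction is the method of H\"ormander \cite{H}.
The space $H^g$ is related to Griffiths' theory in \cite{IW}.
Recovering a resolution from Koszul cohomology is an instance of the
Bernstein-Gelfand-Gelfand correspondence \cite{BGG,EFS}; we prove the case we
need. The spaces $W^k$, the forms $d\zeta_I\wedge dz_L$ and the use of
Lemma \ref{lefschetz} below come from \cite{NS,CN}.

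Section 2 fixes the notation. In section 3 we introduce $W^k$ and state its
relation to $H^k$. The complex $C$ is constructed in section 4, and this
relation is proved in section 5. The resolution is derived in section 6.
Section 7, which is not needed for the theorem, counts the generators.
The appendix contains the proof of a standard lemma of linear algebra.

\section{Affine ring}
Let $J=\CC^g/(\ZZ^g+\tau\ZZ^g)$ and let $\theta(z)$ be Riemann's theta
function. We assume that $g\geq2$ and that $\Theta$ is non-singular, that is,
$\theta,\partial_1\theta,\ldots,\partial_g\theta$ have no common zero.
The functions $\zeta_i=\partial_i\log\theta$ satisfy
\begin{equation}
\zeta_i(z+l+\tau m)=\zeta_i(z)-2\pi\sqrt{-1}\,m_i,\qquad l,m\in\ZZ^g.
\label{quasi}
\end{equation}
Put $A_n=H^0(J,{\cal O}(n\Theta))$, so that $A=\cup_nA_n$.
We use the following classical facts \cite[\S1, \S16]{M}.
\begin{itemize}
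\item[(a)] $H^q(J,{\cal O}(n\Theta))=0$ if $n>0$, $q>0$, or if $n<0$, $q<g$.
\item[(b)] Each Dolbeault class in $H^q(J,{\cal O})$ contains exactly one
$(0,q)$-form with constant coefficients.
\item[(c)] $\dim A_n=n^g$ for $n\geq1$. In particular $A_1=A_0=\CC$.
\end{itemize}

Since $\partial_iA_n\subset A_{n+1}$, the space
$\gr\,A=\oplus_{n\geq0}\gr_nA$, $\gr_nA=A_n/A_{n-1}$, is a graded $\D$-module,
with $\deg\partial_i=1$. Let $T^\ast=\oplus_i\CC dz_i$,
$dz^g=dz_1\wedge\cdots\wedge dz_g$ and
\[
K_n=A_n\otimes\wedge^\bullet T^\ast,\qquad
G=\gr\,A\otimes\wedge^\bullet T^\ast=\oplus_nK_n/K_{n-1}.
\]
A superscript $k$ indicates $k$-forms. The exterior derivative $d$ makes $G$ a
complex, and $H^k$ denotes its $k$-th cohomology. We grade $G$ by giving
$\gr_nA\otimes\wedge^kT^\ast$ the degree $n-k$. Then $d$ has degree zero, and
the homogeneous components of $H^k$ are
\begin{equation}
H^k_{-k}=\wedge^kT^\ast,\qquad H^k_{1-k}=0,\qquad
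H^k_{n-k}=\frac{\{b\in K_n^k\mid db\in K_n^{k+1}\}}
{K_{n-1}^k+dK_{n-1}^{k-1}}\quad(n\geq2).
\label{Hk}
\end{equation}

\section{The space $W^k$}
Let $V$ be the vector space with basis
$\alpha_1,\ldots,\alpha_g,\beta_1,\ldots,\beta_g$, and set
\[
\omega=\sum_{i=1}^g\beta_i\wedge\alpha_i,\qquad
W^k=\wedge^kV/(\omega\wedge\wedge^{k-2}V),\qquad 0\leq k\leq g.
\]

\begin{lemma}\label{lefschetz}
The map $\omega\wedge:\wedge^kV\to\wedge^{k+2}V$ is injective for $k<g$.
\end{lemma}

The usual proof is recalled in the appendix.

For $I=(i_1,\ldots,i_r)$ write $|I|=r$ and
$\beta_I=\beta_{i_1}\wedge\cdots\wedge\beta_{i_r}$, and similarly for other
one forms. Since
$\sum_id\zeta_i\wedge dz_i=d(d\log\theta)=0$, there is a linear map
\[
\tilde\varphi:W^k\lar A\otimes\wedge^kT^\ast,\qquad
\beta_I\wedge\alpha_L\longmapsto d\zeta_I\wedge dz_L,
\]
and its values are closed forms. We have
$d\zeta_i=\theta^{-1}d(\partial_i\theta)-\theta^{-2}(\partial_i\theta)d\theta$
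and $d\theta\wedge d\theta=0$. Hence $d\zeta_I\wedge dz_L\in K_n$, where
$n=|I|+1$ if $I\neq\emptyset$ and $n=0$ if $I=\emptyset$.
Let $\varphi(\beta_I\wedge\alpha_L)$ be its class in $K_n/K_{n-1}$, and give
$\beta_I\wedge\alpha_L$ the degree $n-k$. As $\omega$ is homogeneous in the
$\beta_i$, this defines a grading of $W^k$ and a map $\varphi:W^k\to G^k$ of
degree zero. It satisfies
\begin{equation}
d\varphi(w)=0,\qquad \varphi(\alpha_i\wedge w)=dz_i\wedge\varphi(w).
\label{phi}
\end{equation}

\begin{prop}\label{key}
(i) The map $W^k\to H^k$ induced by $\varphi$ is bijective for $k<g$ and
injective for $k=g$.

\noindent
(ii) $H^g_n=0$ for $n\geq2$. In particular $H^g$ is finite dimensional.
\end{prop}

The next two sections are devoted to the proof.

\section{An acyclic complex}
In sections 4 and 5 we omit the sign $\wedge$ in products.
For $n\in\ZZ$ let $E_n$ be the space of $C^\infty$ forms $\eta$ on $J-\Theta$
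such that $\theta^n\eta$ extends to a $C^\infty$ form on $\CC^g$. Thus
$(E_n,\dbar)$ is the Dolbeault complex of
${\cal O}(n\Theta)\otimes\wedge^\bullet T^\ast$. We have $E_n\subset E_{n+1}$
and $E_mE_n\subset E_{m+n}$.

By (\ref{quasi}) the functions
\[
x_i=\zeta_i+\ell_i,\qquad
\ell_i=2\pi\sqrt{-1}\,\bigl((\mathrm{Im}\,\tau)^{-1}\mathrm{Im}\,z\bigr)_i,
\]
are periodic, and so they belong to $E_1$. The forms
$\dbar x_i=-\pi\sum_j((\mathrm{Im}\,\tau)^{-1})_{ij}d\bar z_j$ are a basis of
the constant $(0,1)$-forms. We identify $\wedge^\bullet V$ with the algebra of
all constant forms by $\alpha_i=dz_i$, $\beta_i=\dbar x_i$. Then
\[
\xi=\sum_{i=1}^gx_idz_i\in E_1,\qquad \dbar\xi=\omega.
\]
Moreover
\begin{equation}
\partial\eta+n\xi\eta\in E_n\qquad\mbox{for }\eta\in E_n,
\label{conn}
\end{equation}
because $\theta^n(\partial\eta+n\xi\eta)
=\partial(\theta^n\eta)+n(\sum_i\ell_idz_i)\theta^n\eta$.

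Adjoin to the algebra of $C^\infty$ forms on $J-\Theta$ one more exterior
generator $\eps$, counted as a form of type $(1,0)$, with $\dbar\eps=0$.
Put $u=\eps-\xi$ and
\begin{equation}
C_n=E_n\oplus uE_n=\{a+\eps b\mid b\in E_n,\ a+\xi b\in E_n\}.
\label{Cn}
\end{equation}
Then $C_mC_n\subset C_{m+n}$ and $\eps\in C_1$. Since $\dbar u=-\omega$, each
$C_n$ is stable under $\dbar$. With a variable $s$ which records the index
$n$, we therefore obtain a complex
\[
C=\bigoplus_{n\in\ZZ}C_ns^n,\qquad Q(c)=\dbar c+s\eps c,
\]
whose cohomological degree is the total degree of forms.

\begin{lemma}\label{acyclic}
The complex $(C,Q)$ is acyclic.
\end{lemma}
\begin{pf}
The function $\theta x_i$ is smooth on $\CC^g$ and equals $\partial_i\theta$
where $\theta=0$. Since $\Theta$ is non-singular,
$R=|\theta|^2+\sum_i|\theta x_i|^2$ vanishes nowhere.
Let $\rho=(1+\sum_i|x_i|^2)^{-1}$. Then $\rho/\theta=\bar\theta/R$ and
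$\rho\bar x_i/\theta=\overline{\theta x_i}/R$, so that
$\rho,\rho\bar x_i\in E_{-1}$. Let $\iota$ be the antiderivation, linear over
functions, defined by
\[
\iota(u)=\rho,\qquad \iota(dz_i)=\rho\bar x_i,\qquad \iota(d\bar z_i)=0.
\]
We have $\iota C_n\subset C_{n-1}$ and $\iota(\eps)=\iota(u+\xi)=1$.
Hence $h=s^{-1}\iota$ acts on $C$, and
\[
Qh+hQ=1+(\dbar h+h\dbar).
\]
The operator in parentheses raises the antiholomorphic degree, so it is
nilpotent. Thus $Qh+hQ$ is an automorphism of the complex $C$ which induces
zero on cohomology.
\end{pf}

If $c\in C_n$ has type $(p,q)$, we call $n-p$ the weight of $cs^n$.
The differential $Q$ preserves the weight, so $C$ is the direct sum of its
subcomplexes of fixed weight. Since $0\leq p\leq g+1$, only finitely many
powers of $s$ occur in each of them. The filtration of $C$ by the subcomplexes
$C_{\geq m}=\oplus_{n\geq m}C_ns^n$ is therefore finite in each weight.
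Its successive quotients are the complexes $(C_n,\dbar)$.

\section{Cohomology of the graded de Rham complex}
\begin{lemma}\label{parts}
(i) $H^k(C_{\geq0})=0$ for $k\leq g$.

\noindent
(ii) The inclusion $\wedge^kV\subset C_0$ induces
$W^k\simeq H^k(C_0,\dbar)$ for $k\leq g$.

\noindent
(iii) $H^{k+1}(C_{\geq1})\simeq H^k$. For $b\in K^k_n$ with $db\in K_n^{k+1}$,
the class of $s^n\eps b$ corresponds to the class of $b$, taken in $H^k_{n-k}$
if $n\geq2$ and in $H^k_{-k}$ if $n=1$.
\end{lemma}
\begin{pf}
We use the exact sequence of $\dbar$-complexes
\begin{equation}
0\lar E_n\lar C_n\lar E_n\lar0,
\label{ext}
\end{equation}
where the second map is $a+ub\mapsto b$. It lowers the type by $(1,0)$, and
the last term has the differential $-\dbar$.

(i) For $n<0$, (a) and (\ref{ext}) give $H^k(C_n,\dbar)=0$ for $k<g$.
Hence $H^k(C/C_{\geq0})=0$ for $k<g$. By Lemma \ref{acyclic},
$H^k(C_{\geq0})\simeq H^{k-1}(C/C_{\geq0})$.

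(ii) By (b) the cohomology of $E_0$ is $\wedge^\bullet V$. Since
$\dbar(uw)=-\omega w$ for a constant form $w$, the long exact sequence of
(\ref{ext}) reads
\[
\wedge^{k-2}V\stackrel{-\omega}{\lar}\wedge^kV\lar H^k(C_0,\dbar)\lar
\wedge^{k-1}V\stackrel{-\omega}{\lar}\wedge^{k+1}V.
\]
For $k\leq g$ the last map is injective by Lemma \ref{lefschetz}.

(iii) Let $n\geq1$. By (a) and (\ref{ext}) the cohomology of $(C_n,\dbar)$ lies
in antiholomorphic degree zero. It is thus the space $B_n$ of those
$a+\eps b\in C_n$ for which $a$ and $b$ are holomorphic forms on $J-\Theta$.
Consequently the subcomplex $(\oplus_{n\geq1}B_ns^n,\,s\eps)$ has the same
cohomology as $C_{\geq1}$. By (\ref{conn}) and (\ref{Cn}),
\[
B_n=\{a+\eps b\mid b\in K_n,\ a-\tfrac1n\,db\in K_n\}.
\]
Now $\eps(a+\eps b)=\eps a$. So the cocycles in $B_ns^n$ are the elements
$s^n\eps b$ with $b,db\in K_n$. For $n\geq2$ the coboundaries are those with
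$b\in K_{n-1}+dK_{n-1}$. For $n=1$ there are no coboundaries, and
$K_1=\wedge^\bullet T^\ast$ by (c). This agrees with (\ref{Hk}).
\end{pf}

\begin{pf}[Proof of Proposition \ref{key}]
(i) By Lemma \ref{parts} (ii), (iii), the sequence
$0\to C_{\geq1}\to C_{\geq0}\to C_0\to0$ gives, for $k\leq g$, an exact
sequence
\[
H^k(C_{\geq0})\lar W^k\stackrel{\psi}{\lar}H^k\lar H^{k+1}(C_{\geq0}).
\]
By Lemma \ref{parts} (i), $\psi$ is bijective for $k<g$ and injective for
$k=g$. It remains to compute $\psi$.

Set $v_i=d\zeta_i+x_i\eps$. The form $\partial x_i-d\zeta_i$ is constant, so
(\ref{conn}) gives $d\zeta_i+x_i\xi\in E_1$. Therefore
\[
v_i\in C_1,\qquad \dbar v_i=-\eps\beta_i,\qquad \eps v_i=\eps\,d\zeta_i.
\]
For $I=(i_1,\ldots,i_r)$ and $|L|=k-r$ expand
\[
(\beta_{i_1}+sv_{i_1})\cdots(\beta_{i_r}+sv_{i_r})\,\alpha_L
=\sum_{j=0}^rY_js^j,\qquad Y_j\in C_j.
\]
When $\dbar$ is applied to a term of $Y_j$, it replaces one $v_i$ by
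$\beta_i$ and puts $-\eps$ in front, since the sign in the Leibniz rule cancels
the sign of moving $\eps$ to the left. Each term of $Y_{j-1}$ arises in this way
$r-j+1$ times. Thus $\dbar Y_0=0$ and $\dbar Y_j=-(r-j+1)\eps Y_{j-1}$, and the
following sum telescopes:
\[
Q\Bigl(\sum_{j=0}^r(r-j)!\,Y_js^j\Bigr)=s^{r+1}\eps Y_r
=s^{r+1}\eps\,d\zeta_I\,dz_L.
\]
Since $Y_0=\beta_I\alpha_L$, this says that $\psi(r!\,\beta_I\alpha_L)$ is the
class of $\varphi(\beta_I\alpha_L)$. So the map induced by $\varphi$ is
$\psi$ composed with the automorphism
$\beta_I\alpha_L\mapsto|I|!\,\beta_I\alpha_L$ of $W^k$.

(ii) Under Lemma \ref{parts} (iii), a class in $H^g_n$, $n\geq2$, is
represented by a cocycle $s^{n+g}\eps b$ of weight $n-1\geq1$.
The direct summand of $C$ of this weight is contained in $C_{\geq1}$, and it is
acyclic by Lemma \ref{acyclic}.
\end{pf}

\section{Free resolution of affine ring}
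By Proposition \ref{key} we may regard $W^g$ as a graded subspace of $H^g$.
Choose any graded subspace $U^g\subset G^g$ which maps isomorphically onto a
complement of $W^g$, and identify $H^g$ with $W^g\oplus U^g$.
Define $\D$-linear maps of degree zero by
\begin{align*}
\delta&:\D\otimes W^k\to\D\otimes W^{k+1},&
\delta(P\otimes w)&=\sum_{i=1}^g\partial_iP\otimes\alpha_i\wedge w,\\
ev&:\D\otimes H^g\to\gr\,A\otimes\wedge^gT^\ast,&
ev(P\otimes(w+f))&=P(\varphi(w)+f).
\end{align*}
In the second line $w\in W^g$, $f\in U^g$, and $P$ acts on the coefficient of
$dz^g$.

\begin{theorem}[Cho-Nakayashiki]\label{main}
The sequence
\begin{equation}
0\to\D\stackrel{\delta}{\to}\D\otimes W^1\stackrel{\delta}{\to}\cdots
\stackrel{\delta}{\to}\D\otimes W^{g-1}\stackrel{\delta}{\to}\D\otimes H^g
\stackrel{ev}{\to}\gr\,A\otimes\wedge^gT^\ast\to0
\label{res}
\end{equation}
is exact. It is a minimal resolution by free $\D$-modules of finite rank.
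\end{theorem}
\begin{pf}
Consider on $\D\otimes\gr\,A$ the commuting operators
$y_i=\partial_i\otimes1-1\otimes\partial_i$, and on $\D\otimes G$ the
differential
\[
\Delta=\sum_{i=1}^gy_i\,dz_i\wedge
=\sum_{i=1}^g\partial_i\otimes(dz_i\wedge)-1\otimes d.
\]
For a multi-index $\mu$, the element $y^\mu(1\otimes f)$ equals
$\partial^\mu\otimes f$ up to terms of lower order in the first factor.
Hence $P(y)\otimes f\mapsto P(y)(1\otimes f)$ is a bijection from
$\CC[y_1,\ldots,y_g]\otimes\gr\,A$ to $\D\otimes\gr\,A$. It identifies
$(\D\otimes G,\Delta)$ with the Koszul complex of the variables of
$\CC[y_1,\ldots,y_g]$, tensored with the vector space $\gr\,A$. So this complex
has cohomology only at $\D\otimes G^g$. The map $P\otimes f\,dz^g\mapsto
(Pf)dz^g$ kills the images of the $y_i$ and is the identity on $1\otimes G^g$,
so it identifies that cohomology with $G^g$.

Let $N=\varphi(W^0)\oplus\cdots\oplus\varphi(W^g)\oplus U^g\subset G$.
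By (\ref{phi}) and Proposition \ref{key}, $\D\otimes N$ is a subcomplex of
$\D\otimes G$, and it is the complex of free modules in (\ref{res}).
It therefore suffices to show that $\D\otimes(G/N)$ is acyclic.

By Proposition \ref{key}, $N$ consists of closed elements and maps
isomorphically onto the cohomology of $(G,d)$. So $(G/N,d)$ is acyclic.
Let $\D_j$ be the part of $\D$ of degree $j$, and filter $\D\otimes(G/N)$ by the
subcomplexes $\D_{\geq j}\otimes(G/N)$. The successive quotients
$(\D_j\otimes(G/N),-1\otimes d)$ are acyclic. The differential $\Delta$
preserves the grading, and the filtration is finite on each homogeneous
component because the degrees in $G$ are at least $-g$. This proves the
exactness.

The ranks are finite by Proposition \ref{key} (ii). The resolution is minimal
because the entries of $\delta$ are linear forms in the $\partial_i$.
\end{pf}

To pass to $A$, choose a homogeneous basis of $U^g$ and lift each of its
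members from $\gr_nA\,dz^g$ to $A_ndz^g$. These lifts and $\tilde\varphi$
define a $\D$-linear map $\widetilde{ev}:\D\otimes H^g\to A\,dz^g\simeq A$.

\begin{cor}\label{resA}
The following sequence is exact:
\[
0\to\D\stackrel{\delta}{\to}\D\otimes W^1\stackrel{\delta}{\to}\cdots
\stackrel{\delta}{\to}\D\otimes W^{g-1}\stackrel{\delta}{\to}\D\otimes H^g
\stackrel{\widetilde{ev}}{\to}A\to0.
\]
\end{cor}
\begin{pf}
It is a complex, since
$\widetilde{ev}\,\delta(1\otimes w)=d\tilde\varphi(w)=0$ for $w\in W^{g-1}$.
Filter the free modules by their parts of degree at most $m$, and $A$ by
$A_{m+g}$. These filtrations are exhaustive and bounded below, and the
associated graded complex is (\ref{res}).
\end{pf}

\noindent
{\bf Remark} Reducing Corollary \ref{resA} modulo
$\partial_1,\ldots,\partial_g$ gives $H^g\simeq A/\sum_i\partial_iA$, another
result of \cite{CN}.

\section{Number of generators}
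The generators coming from $W^g$ are $1$ and the minors of the matrix
$(\partial_i\partial_j\log\theta)$. By Lemma \ref{lefschetz} the part of
$W^{p+r}$ spanned by the $\beta_I\wedge\alpha_L$ with $|L|=p$, $|I|=r$ has
dimension
\[
w_{p,r}=\binom gp\binom gr-\binom g{p-1}\binom g{r-1}.
\]
The theorem determines the number of the remaining generators.

\begin{cor}\label{count}
For $n\geq1$ the number of generators in $U^g$ with a pole of order $n$ is
\[
\dim U^g_{n-g}=\sum_{i=1}^n(-1)^{n-i}\binom{g+1}{n-i}i^g
-\frac1g\binom gn\binom g{n-1}.
\]
\end{cor}
\begin{pf}
Write $\ch\,X=\sum_nt^n\dim X_n$. By (c) and Theorem \ref{main},
\[
(1-t)^{g+1}\Bigl(1+\sum_{i\geq1}i^gt^i\Bigr)
=t^g\ch\,U^g+t^g\sum_{k=0}^g(-1)^{g-k}\ch\,W^k.
\]
The part of $W^{p+r}$ considered above has degree $1-p$ if $r>0$ and $-p$ if
$r=0$. So the last term equals
\[
(1-t)^{g+1}+\sum_{p+r\leq g}(-1)^{g-p-r}w_{p,r}\,t^{g+1-p}.
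\]
Since $\sum_{r=0}^m(-1)^{m-r}\binom gr=\binom{g-1}m$, the coefficient of $t^n$
in this sum over $p,r$ is
$\binom g{n-1}\binom{g-1}{n-1}-\binom gn\binom{g-1}{n-2}
=\frac1g\binom gn\binom g{n-1}$.
\end{pf}

The right hand side in Corollary \ref{count} is an Eulerian number minus a
Narayana number. These dimensions are not new. They are given in another form in
\cite[Proposition 2]{CN}; see also \cite{IW,CDI,BV} for the corresponding
Hodge numbers of $\Theta$.

\vskip3mm
\noindent
{\bf Example} For $g=2$ we have $U^2=0$, and the free modules in (\ref{res})
have ranks $1,4,5$. For $g=3$ the minors are supplemented by one function with
a double pole, and the ranks are $1,6,14,15$. For $g=4$ one needs five further
functions with a double pole and five with a triple pole, and the ranks are
$1,8,27,48,52$.

\appendix
\section{Proof of Lemma \ref{lefschetz}}
Give $\wedge^\bullet V$ the Hermitian product for which the monomials in the
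$\alpha_i,\beta_i$ are orthonormal. Let $e_i$ be the multiplication by
$\beta_i\wedge\alpha_i$, so that $e=\sum_ie_i$ is the multiplication by
$\omega$. For $i\neq j$ the adjoint $e_i^\ast$ commutes with $e_j$.
The operator $e_i^\ast e_i-e_ie_i^\ast$ multiplies a monomial by $1$, $0$ or
$-1$ according as it contains none, one or both of $\alpha_i,\beta_i$.
Hence $e^\ast e-ee^\ast=g-k$ on $\wedge^kV$, and
\[
\|ew\|^2=\|e^\ast w\|^2+(g-k)\|w\|^2,\qquad w\in\wedge^kV.
\]
For $k<g$ this is positive unless $w=0$.\hfill\qed

\end{document}
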